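\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Group cycles represented by cyclic branched coverings of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57M12; 57K10; 57K12; 20J05}
\keywords{group homology, cyclic branched covering, degree one map, Dijkgraaf-Witten invariant}

\begin{abstract}
For every finitely generated group $G$, we determine the classes in $H_3(G;\Z)$ represented by cyclic branched coverings of knots.
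The only obstruction is a parity condition, and when it holds a $30$-fold covering suffices.
It follows that a closed oriented $3$-manifold receives a degree one map from a cyclic branched covering of a knot if and only if its linking form is even.
The $l$-fold coverings suffice for all such manifolds exactly when $l$ is not $1$, $2$, $3$ or $4$ times a prime power.
They dominate all closed oriented $3$-manifolds exactly when $l$ is not $1$ or $2$ times a prime power.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The quandle cocycle invariants of Carter, Jelsovsky, Kamada, Langford and Saito \cite{CJKLS} are modelled on the Dijkgraaf-Witten invariants \cite{DW}, which evaluate a group $3$-cocycle on the fundamental class of a $3$-manifold.
Cyclic branched coverings connect the two theories.
Using the chain map of \cite{IK}, Kabaya \cite{Kab} showed, under an assumption on the quandle, that the quandle cycle of a colored diagram of a knot $K$ gives a group cycle represented by the $l$-fold cyclic branched covering $\widehat{C}_l(K)$.
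Nosaka \cite{Nos} extended the construction, and for a class of finite connected quandles he identified the shadow cocycle invariants with equivariant parts of Dijkgraaf-Witten invariants of $\widehat{C}_l(K)$.
See also \cite{HaN} and \cite{Ino}.
This leads to the question of how much of group homology can be reached from knots in this way.
Every class in $H_3(G;\Z)$ is represented by a closed oriented $3$-manifold. Which classes are represented by some $\widehat{C}_l(K)$?

For irregular coverings there is no restriction, because Hilden \cite{Hil} and Montesinos \cite{Mon} proved that every closed oriented $3$-manifold is an irregular $3$-fold branched covering of a knot.
Cyclic coverings are much more special.
Fox \cite{Fox} and Hirsch and Neumann \cite{HiN} found manifolds, among them the $3$-torus, which are not cyclic branched coverings of a sphere.
The homology and the linking form of $\widehat{C}_l(K)$ are also strongly constrained; see \cite{LF} for recent work.

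In this paper, we answer the question for every finitely generated group $G$.
Call $\alpha\in H_3(G;\Z)$ \emph{even} if its image in $H_3(\Z/d;\Z)\cong\Z/d$ is divisible by $2$ for every homomorphism $G\to\Z/d$.
We will show that $\alpha$ is represented by a cyclic branched covering of a knot if and only if it is even, and that one can then take $l=30$, whatever $G$ and $\alpha$ are (Theorem \ref{thm:group}).
In particular $2\alpha$ is always represented, and so is $\alpha$ if $H_1(G;\Z)$ has no $2$-torsion.
Dually, we find all $3$-cocycles of finite groups whose Dijkgraaf-Witten invariants are trivial on cyclic branched coverings of knots (Corollary \ref{cor:DW}).

We then apply this to maps between $3$-manifolds.
Recall that $M$ \emph{dominates} (respectively \emph{$1$-dominates}) $N$ if there is a map $M\to N$ of non-zero degree (respectively of degree one).
A closed oriented $3$-manifold is $1$-dominated by a cyclic branched covering of a knot if and only if its linking form is even (Theorem \ref{thm:manifold}).
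Thus the $3$-torus is, and $\mathbb{R}P^3$ is not.

We also determine which degrees $l$ work.
Let $m(l)$ be the quotient of $l$ by the largest prime power dividing it.
The $l$-fold cyclic branched coverings of knots dominate all closed oriented $3$-manifolds if and only if $m(l)\geq 3$.
They $1$-dominate all those with even linking form if and only if $m(l)\geq 5$ (Theorem \ref{thm:degree}).
The smallest such degrees are $12$ and $30$.

We remark that other classes of manifolds are known to $1$-dominate all closed oriented $3$-manifolds.
Boileau and Wang \cite{BW} proved this for hyperbolic manifolds and for surface bundles, and Sun \cite{Sun} for the finite coverings of any fixed closed oriented $3$-manifold of positive simplicial volume.
Our method is algebraic.
We lift $\alpha$ to a subgroup of $G^l$ on which the cyclic shift has trivial coinvariants, using the non-abelian tensor product of Brown and Loday \cite{BL}, and then obtain the knot by surgery.

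Section \ref{sec:homology} contains the facts on group homology that we use.
In Section \ref{sec:covering}, we prove that the parity condition is necessary, and we construct knots from groups with a cyclic symmetry.
Such groups are introduced in Section \ref{sec:product}, where we represent a multiple of any class.
We lift even classes in Section \ref{sec:lifting}, and give the obstructions for $m(l)\leq 4$ in Section \ref{sec:obstruction}.
The main theorems are deduced in Section \ref{sec:main}.
Section \ref{sec:obstruction} is needed only for the sharpness of the conditions on $l$.

\section{Group homology}
\label{sec:homology}
In this section, we define even classes and recall a description of the third homology of a group.
Homology has integer coefficients unless stated otherwise.
Closed manifolds are connected and oriented.

\subsection{Even classes}
\label{subsec:even}
A closed $3$-manifold $M$ \emph{represents} $\alpha\in H_3(G)$ if some homomorphism $\rho:\pi_1(M)\to G$ satisfies $\rho_*[M]=\alpha$.
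Since $H_3(G)$ is isomorphic to the oriented bordism group $\Omega_3(BG)$, every class is represented by some $M$.
If $G$ is finitely generated, we can make $\rho$ surjective by taking connected sums with $S^1\times S^2$.

\begin{definition}
A class $\alpha\in H_3(G)$ is \emph{even} if $\chi_*\alpha\in 2H_3(\Z/d)$ for all $d\geq 1$ and all homomorphisms $\chi:G\to\Z/d$.
A closed $3$-manifold $N$ is \emph{even} if the image of $[N]$ in $H_3(\pi_1(N))$ is even.
\end{definition}

The condition is empty for odd $d$, and homomorphisms send even classes to even classes.
Let $\beta$ be the Bockstein of $0\to\Z/d\to\Z/d^2\to\Z/d\to 0$, and let $\iota\in H^1(\Z/d;\Z/d)$ be the identity.
Evaluation of $\iota\cup\beta\iota$ is an isomorphism $H_3(\Z/d)\to\Z/d$.
Hence $N$ is even if and only if
\begin{equation}
\label{eq:even}
\langle x\cup\beta x,[N]\rangle\equiv 0 \mod 2
\end{equation}
for all even $d$ and all $x\in H^1(N;\Z/d)$.
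By Poincar\'e duality, this says that the linking form $\lambda$ of $N$ is \emph{even}, in the sense that $k\lambda(y,y)=0\in\mathbb{Q}/\Z$ whenever $k\geq 1$ and $2ky=0$.
For example, $N$ is even if $H_1(N)$ has no $2$-torsion.

\subsection{Tensor and exterior products}
\label{subsec:tensor}
We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, and a bar denotes passage to the abelianization.
Let $R$ be a normal subgroup of a group $\Gamma$.
The group $R\otimes\Gamma$ is generated by symbols $r\otimes x$ ($r\in R$, $x\in\Gamma$) subject to
\begin{equation}
\label{eq:tensor}
rr'\otimes x=({}^rr'\otimes{}^rx)(r\otimes x),\qquad
r\otimes xx'=(r\otimes x)({}^xr\otimes{}^xx').
\end{equation}
Its quotient by the relations $r\otimes r=1$ is $R\wedge\Gamma$, with generators $r\wedge x$.
The group $\Gamma$ acts on both by conjugating the two entries.
Both have a homomorphism $\kappa$ to $\Gamma$ which sends a generator to $[r,x]$.
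A generator with an entry equal to $1$ is trivial, and $y\wedge x=(x\wedge y)^{-1}$ in $\Gamma\wedge\Gamma$.

\begin{theorem}[\cite{BL}, see also \cite{Ell}]
\label{thm:BL}
\mbox{}
\begin{enumerate}
\item The kernel of $\kappa:\Gamma\wedge\Gamma\to\Gamma$ is naturally isomorphic to $H_2(\Gamma)$, and $\Gamma$ acts trivially on it.
\item There is an exact sequence, natural in the pair $(\Gamma,R)$,
\[
H_3(\Gamma)\to H_3(\Gamma/R)\xrightarrow{\ \partial\ }\ker(\kappa:R\wedge\Gamma\to\Gamma)\to H_2(\Gamma),
\]
whose last map is induced by $R\wedge\Gamma\to\Gamma\wedge\Gamma$.
\item Let $\gamma:\bar\Gamma\to\mathcal{W}(\bar\Gamma)$ be Whitehead's universal quadratic map. There is an exact sequence
$\mathcal{W}(\bar\Gamma)\to\Gamma\otimes\Gamma\to\Gamma\wedge\Gamma$
whose first map sends $\gamma(\bar x)$ to $x\otimes x$.
\end{enumerate}
\end{theorem}

For a free group $F$, it follows that $\partial$ is an isomorphism from $H_3(F/R)$ onto $\ker(\kappa:R\wedge F\to F)$.

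\begin{lemma}
\label{lem:free}
Let $F$ be a free group. An element of $F\otimes F$ is trivial if its images under $\kappa$ and under $F\otimes F\to\bar F\otimes\bar F$ are trivial.
\end{lemma}
\begin{proof}
As $H_2(F)=0$, the element is trivial in $F\wedge F$, so it comes from $\mathcal{W}(\bar F)$.
The composite $\mathcal{W}(\bar F)\to\bar F\otimes\bar F$ is injective because $\bar F$ is free abelian.
\end{proof}

\section{Cyclic branched covering}
\label{sec:covering}
In this section, we show that cyclic branched coverings of knots are even, and we give a way to produce them.
Let $C$ be a cyclic group of order $l\geq 2$ with generator $t$.
For a knot $K\subset S^3$, it acts on $\widehat{C}_l(K)$ by deck transformations.
We call $\alpha\in H_3(G)$ \emph{$l$-representable} if it is represented by $\widehat{C}_l(K)$ for some knot $K$.

\subsection{The parity condition}
\label{subsec:parity}
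We use two classical facts.
First, $t-1$ is an automorphism of $H_1(\widehat{C}_l(K))$.
Indeed this finitely generated group is a quotient of the Alexander module, on which $t-1$ is surjective.
Second, if $l$ is a power of a prime $p$, then $t-1$ is also nilpotent on $H_1(\widehat{C}_l(K);\mathbb{F}_p)$.
So this group vanishes, and $\widehat{C}_l(K)$ is a rational homology sphere.

\begin{proposition}
\label{prop:necessary}
The manifold $\widehat{C}_l(K)$ is even.
\end{proposition}
\begin{proof}
Put $M=\widehat{C}_l(K)$ and let $d$ be even.
The form $\langle x\cup\beta y,[M]\rangle$ on $H^1(M;\Z/d)$ is symmetric, since $\beta(x\cup y)$ vanishes on the integral class $[M]$.
Hence the left hand side of (\ref{eq:even}), taken modulo $2$, is a homomorphism $H^1(M;\Z/d)\to\Z/2$.
It is invariant under $t$, and $t-1$ is surjective on $H^1(M;\Z/d)=\mathrm{Hom}(H_1(M),\Z/d)$.
Therefore it is zero.
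\end{proof}

\subsection{Construction of knots}
\label{subsec:knots}
If $C$ acts on a group $Q$, let $Q_C$ be the quotient of $Q$ by the normal closure of all elements $q^{-1}t(q)$.
The condition $Q_C=1$ means that $t$ normally generates $Q\rtimes C$.
Gonz\'alez-Acu\~na \cite{Gon} showed that a finitely generated group which is normally generated by one element is a quotient of a knot group.
We need a version that keeps track of the fundamental class.

\begin{proposition}
\label{prop:surgery}
Let $C$ act on a finitely generated group $Q$ with $Q_C=1$.
For every $z\in H_3(Q)$, the class $z+t_*z+\dots+t^{l-1}_*z$ is $l$-representable.
\end{proposition}
\begin{proof}
Represent $z$ by a closed $3$-manifold $Z$ and a surjection $\pi_1(Z)\to Q$.
Let $U$ be an unknot in a ball in $Z$, with meridian $\mu$.
Sending $\mu$ to $t$, we obtain a surjection
\[
\rho:\pi_1(Z-U)=\pi_1(Z)*\langle\mu\rangle\longrightarrow Q\rtimes C.
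\]
Since $Q_C=1$, the normal closure of $\mu$ maps onto $Q\rtimes C$.

By the Lickorish-Wallace theorem \cite{Rol}, surgery on some framed link $L\subset Z-U$ changes $Z$ into $S^3$.
We may push a finger of a component of $L$ along an arc and then across $U$.
This is an isotopy of $L$ in $Z$, and it multiplies the class of that component in $\pi_1(Z-U)$ by any chosen conjugate of $\mu^{\pm1}$.
After finitely many such moves, every component of $L$ lies in $\ker\rho$.

Let $W$ be the trace of the surgery and put $A=U\times[0,1]\subset W$.
Then $(W,A)$ is a cobordism from $(Z,U)$ to $(S^3,K)$ for a knot $K$, and $\rho$ extends to $\pi_1(W-A)$.
Let $\widehat W$ be the covering of $W$ branched along $A$ which is given by $\pi_1(W-A)\to Q\rtimes C\to C$.
The group $\pi_1(\widehat W)$ is the kernel of this composite modulo the conjugates of $\mu^l$.
As $t^l=1$, the map $\rho$ induces $\pi_1(\widehat W)\to Q$.
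So the two ends of $\widehat W$ represent the same class.

One end is $\widehat{C}_l(K)$.
The other is the connected sum of $l$ copies of $Z$, whose fundamental groups are the subgroups $\mu^i\pi_1(Z)\mu^{-i}$ for $0\leq i<l$.
The $i$-th copy represents $t^i_*z$.
\end{proof}

In the language of \cite{Kab}, the proof produces a coloring of $K$ by the conjugation quandle $\Conj(t)\subset Q\rtimes C$, and the representation of $\pi_1(\widehat{C}_l(K))$ is the one induced by this coloring.

\section{Subgroups of direct products}
\label{sec:product}
In this section, we associate to a finitely generated group $G$ a group $Q\subset G^l$ to which Proposition \ref{prop:surgery} applies.
Fix a presentation $G=F/R$ with $F$ free of finite rank.

\subsection{The groups $\Gamma$ and $Q$}
\label{subsec:groups}
We write $C$ additively when it serves as an index set.
It acts on $\Z^C$, $F^C$ and $G^C$ by translating the coordinates.
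We denote the projection to the coordinate $c$ by $\pr_c$, and standard basis vectors by $e_i$.
We consider two subgroups $V\subset\Z^C$.
\begin{enumerate}
\item[(I)] Let $l=ab$ with $a\geq 3$ and $b\geq 4$ coprime. Identify $C$ with $\Z/a\times\Z/b$, and $\Z^C$ with the integral $a\times b$ matrices.
Let $V$ consist of the matrices all of whose rows and columns have sum zero, and put $w_0=(e_0-e_1)\otimes(e_0-e_1)$.
\item[(II)] Let $l\geq 5$ and assume that $H_1(G)\otimes\Z/l=0$.
Let $V$ consist of the vectors with sum zero, and put $w_0=e_0-e_1$.
\end{enumerate}
Case (II) is used only for Theorem \ref{thm:prime_power}.
In both cases $V$ is a direct summand of $\Z^C$ spanned by the translates of $w_0$.
Define
\[
\Gamma=\{X\in F^C \mid \bar X\in\bar F\otimes V\},
\]
where $\bar X\in\bar F^C=\bar F\otimes\Z^C$, and let $Q$ be the image of $\Gamma$ in $G^C$.
Both groups are invariant under $C$.
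The group $\Gamma$ is a relative of the groups of Stallings \cite{Sta} and Bieri \cite{Bie}.
For $x\in F$ and $w\in V$, put
\[
x^w=(x^{w(c)})_{c\in C}\in\Gamma.
\]

\begin{lemma}
\label{lem:coinvariant}
The group $Q$ is finitely generated, contains $[G,G]^C$, and satisfies $Q_C=1$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be generated by the elements $x^w$, where $x$ belongs to a basis of $F$ and $w$ is a translate of $w_0$.
For fixed $w$, these elements generate a subgroup which is supported on $\supp w$ and projects onto $F$ in each coordinate of $\supp w$.
The support of $w_0$ meets that of its translate by $(1,1)$ in case (I), or by $1$ in case (II), in exactly one point.
Taking commutators and translating, we see that $[\Gamma',\Gamma']$ contains $[F,F]$ in each coordinate.
Since $\Gamma'$ maps onto $\bar F\otimes V$, we conclude that $\Gamma'=\Gamma$ and $[\Gamma,\Gamma]=[F,F]^C$.
This gives the first two assertions.

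The group $\Gamma_C$ is generated by the images of the elements $x^{w_0}$.
These images commute, because the support of $w_0$ is disjoint from that of its translate by $(0,2)$ in case (I), or by $2$ in case (II).
Thus $\Gamma_C$ is abelian and equals $\bar F\otimes V_C$, where $V_C$ is cyclic with generator $w_0$.

In case (I), the translates of $w_0$ by $\Z/a$ have sum zero, and so do the translates by $\Z/b$.
Hence $V_C$ is killed by $a$ and by $b$, so $\Gamma_C$ and its quotient $Q_C$ are trivial.
In case (II), $V_C$ is killed by $l$.
The elements $r^{w_0}$ with $r\in R$ are trivial in $Q$, so $Q_C$ is a quotient of $H_1(G)\otimes\Z/l=0$.
\end{proof}

\begin{corollary}
\label{cor:trace}
For every $z\in H_3(Q)$, the class $\sum_{c\in C}(\pr_c)_*z\in H_3(G)$ is $l$-representable.
\end{corollary}
\begin{proof}
Apply $\pr_0$ to the class in Proposition \ref{prop:surgery}.
The maps $\pr_0\circ t^i$ are the $l$ projections.
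\end{proof}

\subsection{A multiple of a cycle}
\label{subsec:multiple}
Let $P$ be the largest prime power dividing $l$, so that $m(l)=l/P$ is coprime to $P$.
If $m(l)\geq 3$, then $P\geq 3$, and we are in case (I) with $\{a,b\}=\{P,m(l)\}$.
If $m(l)\geq 5$, then $l$ does not divide $12$, so $P\geq 5$ as well.

\begin{proposition}
\label{prop:multiple}
If $m(l)\geq 3$, then $36\alpha$ is $l$-representable for every $\alpha\in H_3(G)$.
\end{proposition}
\begin{proof}
Represent $\alpha$ by a closed $3$-manifold $N$.
By \cite{Hil} and \cite{Mon}, there is an irregular $3$-fold covering $N\to S^3$ branched along a knot.
Let $N'\to S^3$ be the associated regular $6$-fold branched covering.
It comes with three double branched coverings $f_0,f_1,f_2:N'\to N$.
If $\sigma$ is a loop in $N'$ avoiding the preimage of the knot, then $f_0\sigma+f_1\sigma+f_2\sigma$ is the transfer to $N$ of the projection of $\sigma$ to $S^3$.
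Hence $\sum_i(f_i)_*=0$ on $H_1(N')$.
Applying the same construction to $N'$, we obtain maps $g_0,g_1,g_2:N''\to N'$ of degree two with $\sum_j(g_j)_*=0$ on $H_1(N'')$.

Define $\pi_1(N'')\to G^C$ by using $f_i\circ g_j$ in the coordinate $(i,j)$ for $0\leq i,j\leq 2$, and the trivial homomorphism in all other coordinates.
After abelianizing $G$, each element of the image becomes a matrix whose rows and columns have sum zero.
Such a matrix comes from $\bar F\otimes V$, and $Q\supset[G,G]^C$, so the image lies in $Q$.
Apply Corollary \ref{cor:trace} to the image of $[N'']$.
Each of the nine coordinates contributes $4\alpha$.
\end{proof}

\section{Lifting of even cycles}
\label{sec:lifting}
In this section, we remove the factor $36$ for even classes.
We keep the notation of Section \ref{sec:product}, and in case (I) we assume that $a,b\geq 5$.

\subsection{Even cycles and the tensor square}
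A class in $H_3(G)$ gives a relation in $F\wedge F$.
Evenness allows us to improve it to a relation in $F\otimes F$.

\begin{lemma}
\label{lem:relation}
Let $\alpha\in H_3(G)$ be even.
There are finitely many elements $r_k,s_j\in R$ and $y_k,z_j\in F$, and signs $\epsilon_k$, such that
\begin{align}
\prod_k(r_k\wedge y_k)^{\epsilon_k}&=\partial\alpha &&\text{in }R\wedge F,\label{eq:class}\\
\prod_k(r_k\otimes y_k)^{\epsilon_k}\prod_j(s_j\otimes z_j)(z_j\otimes s_j)&=1 &&\text{in }F\otimes F.\label{eq:relation}
\end{align}
\end{lemma}
\begin{proof}
Choose any expression (\ref{eq:class}).
Let $\bar R$ be the image of $R$ in $\bar F$.
Take a basis $h_1,\dots,h_n$ of $\bar F$ and integers $d_i\geq 0$ such that the elements $d_ih_i$ span $\bar R$.
Put
\[
B=\sum_k\epsilon_k\,\bar r_k\otimes\bar y_k=\sum_{i,j}B_{ij}\,h_i\otimes h_j\in\bar R\otimes\bar F\subset\bar F\otimes\bar F.
\]
Then $B_{ij}\in d_i\Z$.
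Since $\kappa(\partial\alpha)=1$ and $[F,F]/[F,[F,F]]\cong\Lambda^2\bar F$, the tensor $B$ is symmetric.

Suppose that $d=d_i>0$.
The $i$-th coordinate of $\bar F$ gives a map of pairs $(F,R)\to(\Z,d\Z)$, and hence $\chi:G\to\Z/d$.
The group $d\Z\wedge\Z\cong H_3(\Z/d)$ is cyclic of order $d$ with generator $d\wedge 1$.
By naturality, $\partial\chi_*\alpha$ is $B_{ii}/d$ times this generator.
As $\alpha$ is even, $B_{ii}=2pd+qd^2$ for some integers $p$ and $q$.
Choose $r\in R$ with $\bar r=dh_i$, and append the trivial factor $(r\wedge r)^{-q}$ to (\ref{eq:class}).
This changes $B_{ii}$ to $2pd$ and leaves the other entries unchanged.

So we may assume that $B_{ii}\in 2d_i\Z$ for all $i$.
Then
\[
D=\sum_{i<j}B_{ij}\,h_i\otimes h_j+\sum_i\tfrac12B_{ii}\,h_i\otimes h_i
\]
belongs to $\bar R\otimes\bar F$, and $B$ is the sum of $D$ and its transpose.
Write $-D=\sum_j\bar s_j\otimes\bar z_j$ with $s_j\in R$ and $z_j\in F$.
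The left hand side of (\ref{eq:relation}) now has trivial image under $\kappa$ and in $\bar F\otimes\bar F$.
It is trivial by Lemma \ref{lem:free}.
\end{proof}

\subsection{The map $F\otimes F\to\Gamma\wedge\Gamma$}
In case (II), put $S=\{0,1,2\}\subset C$ and
\[
u=e_0-e_1,\quad v=e_0-e_2,\quad \omega_c=e_c-e_3,\quad \omega'_c=e_c-e_4\qquad(c\in S).
\]
In case (I), put $S=\{0,1,2\}^2$ and, for $c=(p,q)\in S$,
\begin{align*}
u&=(e_0-e_1)\otimes(e_0-e_1), & v&=(e_0-e_2)\otimes(e_0-e_2),\\
\omega_c&=(e_p-e_3)\otimes(e_q-e_3), & \omega'_c&=(e_p-e_4)\otimes(e_q-e_4).
\end{align*}
These elements of $V$ have the following properties.
\begin{enumerate}
\item[(S1)] The supports of $u$ and $v$ lie in $S$ and meet only in $0$, and $u(0)=v(0)=1$.
\item[(S2)] Any two of the sets $S$, $\supp\omega_c$, $\supp\omega'_c$ meet only in $c$, and $\omega_c(c)=\omega'_c(c)=1$.
\end{enumerate}
The next proof uses the two spare indices $3$ and $4$ in the same way as the classical argument on central extensions of Steinberg groups \cite[\S 5]{Mil}.

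\begin{lemma}
\label{lem:pairing}
There is a homomorphism $\psi:F\otimes F\to\Gamma\wedge\Gamma$ with $\psi(x\otimes y)=x^u\wedge y^v$ for all $x,y\in F$.
\end{lemma}
\begin{proof}
Let
\[
\Gamma_u=\{X\in F^C\mid X_c=1\text{ for }c\notin\supp u,\quad \bar X=\bar X_0\otimes u\},
\]
and define $\Gamma_v$ similarly.
These are normal subgroups of $\Gamma$, and they contain all $x^u$ and all $y^v$ respectively.
We claim that, for $X\in\Gamma_u$ and $Y\in\Gamma_v$, the element $X\wedge Y\in\Gamma\wedge\Gamma$ depends only on $X_0$ and $Y_0$.

Fix $X\in\Gamma_u$.
If $Z\in\Gamma$ commutes with $X$, then $X\wedge Z\in H_2(\Gamma)$.
By (\ref{eq:tensor}) and Theorem \ref{thm:BL}(1), the map $Z\mapsto X\wedge Z$ is a homomorphism from the centralizer of $X$ to the abelian group $H_2(\Gamma)$.
So it kills the commutator subgroup of the centralizer.

Now let $Z\in\Gamma_v$ satisfy $Z_0=1$.
All coordinates of $Z$ lie in $[F,F]$.
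By (S2), the element $[x^{\omega_c},y^{\omega'_c}]$ equals $[x,y]$ in the coordinate $c$ and is trivial elsewhere.
Thus $Z$ is a product of such elements with $c\in\supp v-\{0\}$.
For these $c$, the supports of $\omega_c$ and $\omega'_c$ are disjoint from $\supp u$ by (S1) and (S2).
Hence $x^{\omega_c}$ and $y^{\omega'_c}$ commute with $X$, and $X\wedge Z=1$.
It follows that
\[
X\wedge YZ=(X\wedge Y)\cdot{}^Y(X\wedge Z)=X\wedge Y.
\]
Exchanging $u$ and $v$ and using $Y\wedge X=(X\wedge Y)^{-1}$, we get the same statement for the first entry.
This proves the claim.

For $X,X'\in\Gamma_u$ and $Y\in\Gamma_v$, we have $XX'\wedge Y=({}^XX'\wedge{}^XY)(X\wedge Y)$, where ${}^XX'\in\Gamma_u$ and ${}^XY\in\Gamma_v$.
By the claim, this is the first relation of (\ref{eq:tensor}) for the elements $x^u\wedge y^v$.
The second relation follows in the same way.
\end{proof}

\begin{proposition}
\label{prop:lift}
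For every even $\alpha\in H_3(G)$, there is $z\in H_3(Q)$ with $(\pr_0)_*z=\alpha$ and $(\pr_c)_*z=0$ for all $c\neq 0$.
In particular $\alpha$ is $l$-representable.
\end{proposition}
\begin{proof}
Let $\mathcal{R}=\Gamma\cap R^C$, so that $Q=\Gamma/\mathcal{R}$.
With the elements given by Lemma \ref{lem:relation}, put
\[
\zeta=\prod_k(r_k^u\wedge y_k^v)^{\epsilon_k}\prod_j(s_j^u\wedge z_j^v)(s_j^v\wedge z_j^u)^{-1}\in\mathcal{R}\wedge\Gamma.
\]
The image of $\zeta$ in $\Gamma\wedge\Gamma$ is obtained by applying $\psi$ to the left hand side of (\ref{eq:relation}), so it is trivial.
By Theorem \ref{thm:BL}(2), $\zeta=\partial z$ for some $z\in H_3(Q)$.

Consider the map of pairs $\pr_c:(\Gamma,\mathcal{R})\to(F,R)$.
For $c=0$, the factors indexed by $j$ cancel, and $\zeta$ is sent to $\partial\alpha$ by (\ref{eq:class}).
For $c\neq 0$, we have $u(c)=0$ or $v(c)=0$.
So every factor acquires an entry equal to $1$, and $\zeta$ is sent to $1$.
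Since $\partial$ is natural and is injective on $H_3(G)$, the class $z$ has the required projections.
The last assertion follows from Corollary \ref{cor:trace}.
\end{proof}

\section{Obstructions for $m(l)\leq 4$}
\label{sec:obstruction}
In this section, we show that the assumptions on $l$ cannot be weakened.
Put $M=\widehat{C}_l(K)$ and $m=m(l)$, and let $s$ be a deck transformation of order $m$.
The quotient $M/\langle s\rangle$ is a cyclic branched covering of $K$ of prime power degree, hence a rational homology sphere by \S\ref{subsec:parity}.
Therefore
\begin{equation}
\label{eq:norm}
x+s^*x+\dots+(s^{m-1})^*x=0\qquad(x\in H^1(M;\mathbb{R})).
\end{equation}

\subsection{The case $m\leq 2$}
This case is an instance of the cup length bound of Berstein and Edmonds \cite{BE}.

\begin{proposition}
\label{prop:two}
If $m(l)\leq 2$, every map $\widehat{C}_l(K)\to T^3$ has degree zero.
\end{proposition}
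\begin{proof}
If $m=1$, then $H^1(M;\mathbb{R})=0$.
If $m=2$, then $s$ preserves the orientation and acts by $-1$ on $H^1(M;\mathbb{R})$.
In both cases all triple cup products vanish.
\end{proof}

For the other two cases we construct the target manifolds by the following lemma.

\begin{lemma}
\label{lem:target}
Let $N_0$ be a closed $3$-manifold and let $\pi_1(N_0)\to G$ be a surjection.
Suppose that $H_1(N_0)$ and $H_1(G)$ are torsion free.
Then the class which $N_0$ represents in $H_3(G)$ is also represented by a closed $3$-manifold $N$ for which $H_1(N)\to H_1(G)$ is an isomorphism.
\end{lemma}
\begin{proof}
The kernel of $H_1(N_0)\to H_1(G)$ is a direct summand.
The commutator subgroup of $\pi_1(N_0)$ maps onto that of $G$.
So a basis of the kernel is represented by a link whose components are trivial in $G$.
Perform integral surgery on this link, with result $N$ and trace $W$.
The homomorphism to $G$ extends over $W$, and $H_1(W)\cong H_1(G)$.
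The map $H_1(N)\to H_1(W)$ is onto, and its kernel is generated by the meridians of the link.
For each component there is a closed surface in $N_0$ having intersection number one with it and zero with the others.
Hence the meridians are null-homologous in the link exterior.
\end{proof}

Below, $x_1,x_2,\dots$ is the basis of $H^1(N;\Z)$ dual to the given generators of $G$.
We define $c_i\in H^2(N;\Z)$ by $\langle c_i\cup x_j,[N]\rangle=\delta_{ij}$.

\subsection{The case $m=3$}
\begin{proposition}
\label{prop:three}
There is a closed $3$-manifold $N$ with $H_1(N)\cong\Z^3$ such that every map $\widehat{C}_l(K)\to N$ with $m(l)=3$ has even degree.
\end{proposition}
\begin{proof}
Let $H\to T^2=\mathbb{R}^2/\Z^2$ be the Heisenberg manifold, the circle bundle whose fundamental group is free nilpotent of class two on two generators.
Let $\xi,\eta$ be the pull-backs of the coordinate $1$-forms, and let $\theta$ be a connection form with $d\theta=\xi\eta$.
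We omit wedge signs between forms, and orient $H$ so that $\int_H\theta\xi\eta=1$.

Let $G$ be free nilpotent of class two on $g_1,g_2,g_3$.
Let $N_0$ be the connected sum of three copies $H_{ij}$ of $H$ $(i<j)$, and send the generators of $\pi_1(H_{ij})$ to $g_i$ and $g_j$.
Take $N$ from Lemma \ref{lem:target}.

Fix $i<j$.
The retraction $G\to\pi_1(H_{ij})$ which kills the third generator gives a map $h:N\to H$, and
\begin{equation}
\label{eq:pullback}
h^*[\xi]=x_i,\quad h^*[\eta]=x_j,\quad h^*[\theta\xi]=c_j,\quad h^*[\theta\eta]=-c_i.
\end{equation}
To verify the last two equalities, multiply by $x_1,x_2,x_3$ and evaluate on $[N]$.
The products come from $G$, so they can be evaluated on the three summands of $N_0$ instead.
On $H_{ij}$ the retraction is the identity and the third class $x_k$ vanishes.
On the other two summands the retraction factors through a circle.
This gives (\ref{eq:pullback}).

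Let $f:M\to N$ be a map, and let $g:M\to H$ be a smooth map homotopic to $h\circ f$.
For $r\in\Z/3$, denote the pull-backs of $\xi,\eta,\theta$ under $g\circ s^r$ by $\xi_r,\eta_r,\theta_r$.
By (\ref{eq:norm}), we have $\sum_r\xi_r=d\phi$ and $\sum_r\eta_r=d\phi'$ for functions $\phi,\phi'$, which we may take $s$-invariant.
Subtract $(\phi,\phi')/3$ from the composite $M\to H\to T^2$.
This is a homotopy, and it lifts to a homotopy of $g$.
So we may assume that $\sum_r\xi_r=\sum_r\eta_r=0$ as forms.

Applying Stokes' theorem to $\theta_0\theta_1$, and then pulling back by $s^2$, we obtain
\[
\int_M\theta_0\xi_1\eta_1=\int_M\theta_1\xi_0\eta_0=\int_M\theta_0\xi_2\eta_2=\int_M\theta_0(\xi_0+\xi_1)(\eta_0+\eta_1).
\]
Therefore
\[
\int_M\theta_0\xi_0\eta_0+\int_M\theta_0\xi_0\eta_1-\int_M\theta_0\eta_0\xi_1=0.
\]
Define integers $n_k=\langle f^*c_k\cup s^*f^*x_k,[M]\rangle$ for $k=1,2,3$.
By (\ref{eq:pullback}), the last equation reads $\deg f+n_j+n_i=0$.
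Adding over the three pairs $i<j$ gives $3\deg f+2(n_1+n_2+n_3)=0$.
\end{proof}

\subsection{The case $m=4$}
\begin{proposition}
\label{prop:four}
There is a closed $3$-manifold $N$ with $H_1(N)\cong\Z^7$ such that every map $\widehat{C}_l(K)\to N$ with $m(l)=4$ has degree divisible by $3$.
\end{proposition}
\begin{proof}
Index the generators of $G=\Z^7$ by the points of the Fano plane.
Each of the seven lines gives a coordinate $3$-torus in $T^7$.
Let $N_0$ be the connected sum of these tori, and take $N$ from Lemma \ref{lem:target}.
Two points lie on exactly one line.
So for each line $\{i,j,k\}$, suitably ordered, we have $x_j\cup x_k=c_i$, $x_k\cup x_i=c_j$ and $x_i\cup x_j=c_k$.

Let $f:M\to N$ be a map. Put
\[
\tau=s^2,\qquad y_i=f^*x_i+\tau^*f^*x_i,\qquad n_i=\langle f^*c_i\cup\tau^*f^*x_i,[M]\rangle\in\Z.
\]
By (\ref{eq:norm}), $s^*y_i=-y_i$, so $\langle y_i\cup y_j\cup y_k,[M]\rangle=0$.
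Expand this product for a line $\{i,j,k\}$.
The involution $\tau$ exchanges the eight terms in pairs, and we obtain
\[
2(\deg f+n_i+n_j+n_k)=0.
\]
Each point lies on three lines.
Adding over the seven lines gives $7\deg f+3\sum_in_i=0$.
\end{proof}

\section{Group cycle and branched cover}
\label{sec:main}
In this section, we combine the constructions with the obstructions.

\subsection{}
We begin with group homology.

\begin{theorem}
\label{thm:group}
Let $G$ be a finitely generated group and let $\alpha\in H_3(G;\Z)$.
The following are equivalent.
\begin{enumerate}
\item $\alpha$ is represented by a cyclic branched covering of a knot in $S^3$.
\item $\alpha$ is even.
\item For every $l$ with $m(l)\geq 5$, for instance $l=30$, there is a knot $K$ such that $\widehat{C}_l(K)$ represents $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:necessary} shows that (1) implies (2).
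If $m(l)\geq 5$, then by \S\ref{subsec:multiple} we are in case (I) with $a,b\geq 5$.
So (2) implies (3) by Proposition \ref{prop:lift}.
Clearly (3) implies (1).
\end{proof}

\subsection{}
To pass from groups to manifolds, we use a known fact.

\begin{lemma}[\cite{Mye}, \cite{BW}]
\label{lem:aspherical}
For every closed $3$-manifold $N$, there are a closed hyperbolic $3$-manifold $N'$ and a degree one map $N'\to N$ inducing an isomorphism on $H_1$.
\end{lemma}
\begin{proof}
By \cite{Mye}, $N$ contains a null-homotopic knot with hyperbolic complement.
For large $n$, the result $N'$ of $1/n$-surgery on it is hyperbolic, and $H_1(N')\cong H_1(N)$.
By \cite{BW}, a surgery on a null-homotopic knot maps to $N$ with degree one.
This map is surjective on $H_1$, hence bijective.
\end{proof}

If $N$ is even, so is $N'$, by (\ref{eq:even}).
Since $N'$ is aspherical, a closed $3$-manifold representing $k[N']\in H_3(\pi_1(N'))$ has a map of degree $k$ to $N'$, and therefore to $N$.

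\begin{theorem}
\label{thm:manifold}
A closed oriented $3$-manifold is $1$-dominated by a cyclic branched covering of a knot in $S^3$ if and only if its linking form is even.
In that case, the degree of the covering can be any $l$ with $m(l)\geq 5$.
\end{theorem}
\begin{proof}
Necessity follows from Proposition \ref{prop:necessary}.
For sufficiency, apply Theorem \ref{thm:group} to $[N']\in H_3(\pi_1(N'))$, with $N'$ as in Lemma \ref{lem:aspherical}.
\end{proof}

\begin{theorem}
\label{thm:degree}
Let $l\geq 2$.
\begin{enumerate}
\item Every closed oriented $3$-manifold is dominated by $\widehat{C}_l(K)$ for some knot $K$ if and only if $m(l)\geq 3$.
\item Every closed oriented $3$-manifold with even linking form is $1$-dominated by $\widehat{C}_l(K)$ for some knot $K$ if and only if $m(l)\geq 5$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $m(l)\geq 3$, Proposition \ref{prop:multiple} and Lemma \ref{lem:aspherical} give maps of degree $36$.
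Together with Proposition \ref{prop:two}, this proves (1).
The target manifolds in Propositions \ref{prop:two}, \ref{prop:three} and \ref{prop:four} have torsion free homology, so they are even.
These propositions and Theorem \ref{thm:manifold} prove (2).
\end{proof}

When $m(l)\leq 4$, we have not determined in general which individual manifolds are $1$-dominated.
For prime powers $l\geq 5$, however, the same method gives the answer.

\begin{theorem}
\label{thm:prime_power}
Let $l\geq 5$ be a power of a prime $p$.
A closed oriented $3$-manifold $N$ is $1$-dominated by $\widehat{C}_l(K)$ for some knot $K$ if and only if its linking form is even and $H_1(N;\mathbb{F}_p)=0$.
\end{theorem}
\begin{proof}
A degree one map is surjective on homology, so both conditions are necessary by \S\ref{subsec:parity}.
Conversely, they allow us to apply Proposition \ref{prop:lift} in case (II) to $[N']\in H_3(\pi_1(N'))$.
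\end{proof}

\begin{remark}
In all these theorems the knot can be taken hyperbolic.
By Kawauchi \cite{Kaw}, for every knot $K$ there are a hyperbolic knot $K^*$ and a proper degree one map from the exterior of $K^*$ to that of $K$, which is a meridian preserving homeomorphism on the boundary.
It induces a degree one map $\widehat{C}_l(K^*)\to\widehat{C}_l(K)$.
\end{remark}

\subsection{}
Finally we return to the Dijkgraaf-Witten invariant.
For a finite group $G$ and a class $\vartheta\in H^3(G;\mathbb{Q}/\Z)$, the invariant of a closed $3$-manifold $M$ is the formal sum
\[
\sum_{\rho:\pi_1(M)\to G}\langle\vartheta,\rho_*[M]\rangle\in\Z[\mathbb{Q}/\Z].
\]
We call it \emph{trivial} if every term is $0\in\mathbb{Q}/\Z$, so that it only counts representations.

\begin{corollary}
\label{cor:DW}
The following are equivalent.
\begin{enumerate}
\item The invariant of $\vartheta$ is trivial on all cyclic branched coverings of knots.
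\item It is trivial on all $30$-fold cyclic branched coverings of knots.
\item $\vartheta$ is a sum of classes $\chi^*\vartheta'$, where $\chi:G\to\Z/d$ is a homomorphism and $\vartheta'\in H^3(\Z/d;\mathbb{Q}/\Z)$ satisfies $2\vartheta'=0$.
\end{enumerate}
In particular, if $H_1(G)$ has odd order, every non-zero $\vartheta$ is detected by some $\widehat{C}_{30}(K)$.
\end{corollary}
\begin{proof}
Regard $\vartheta$ as a character of the finite group $H_3(G)$.
By Theorem \ref{thm:group}, each of (1) and (2) says that $\vartheta$ vanishes on the even classes.
These form the common kernel of the characters $\chi^*\vartheta'$ in (3).
A character vanishes on this common kernel if and only if it belongs to the subgroup which they generate.
\end{proof}

\end{document}
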